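# Scaling Laws of Hysteresis at Degenerate Bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the hysteresis cycles of a one-dimensional analytic system approach their adiabatic limit, allowing bifurcations of any degeneracy. The area between a cycle and its limit is asymptotic to $C\varepsilon^\mu|\ln\varepsilon|^\nu$, where $\mu$ is rational and $\nu$ is $0$, $1$ or an integer multiple of $\mu$. The two local conditions we need are generic for every Newton polygon, and always hold for systems driven by an external field. Examples show that all three kinds of law occur, and that the Newton polygon does not determine $\mu$.

## 1 Introduction

### 1.1 Static and Dynamic Cycles

A hysteresis cycle is always recorded at some positive sweeping rate $\varepsilon$. The state lags behind its equilibrium and switches at a slightly shifted time, so the measured area $\mathcal A(\varepsilon)$ differs from the static one.

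Berglund [1] discussed laws of the form $\mathcal A(\varepsilon)-\mathcal A(0)\approx\varepsilon^\mu$, valid up to constant factors, with $\mu=2/3$ for folds and $\mu=3/4$ for the symmetric pitchfork. He stated that such a law usually holds, with an exponent obtained from the Newton polygon of the bifurcation. This leaves three questions:

- Is there a definite exponent, and a definite prefactor, however degenerate the bifurcation is?
- Which laws are possible?
- Does the Newton polygon determine the law?

We answer them for analytic equations in one dimension, under explicit conditions which exclude a bifurcation delay of order one.

### 1.2 Moving Wells

An overdamped particle in a well moving at velocity $V$ feels a drag $\varepsilon V$. Suppose that a barrier travels very close to the well. The drag may pull the particle over the barrier before the well disappears, or hold it in place afterwards. This creates time scales which are invisible on the Newton polygon.

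Our main observation is that, in suitable moving coordinates, the ratio of force to drag is monotone in time. This is true for any number of equilibrium branches and any order of contact between them. It lets us treat all these scales by a single comparison argument.

### 1.3 Historical Account

**Mathematics: folds, turning points and canards.** The fold is analysed in [3], and transcritical and pitchfork points in [4, 5]. The blow-up method [6, 7] gives a geometric treatment of these cases. Degenerate turning points are studied by quasi-homogeneous rescaling in [8, 9], and crossings of several branches in [10]. A desingularization theorem for nilpotent families is proved in [11]. Delays of order one have their own theory; see [12] for recent work.

The closest result to ours is that of Berglund and Kunz [2, eq. (8)]. It gives the order of the lag behind a stable branch up to the bifurcation time, under a sign condition on the vector field. Area laws are then obtained case by case. We know of no earlier asymptotic law for general analytic singularities.

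**Physics: area exponents and tipping.** The exponent $2/3$ is due to Jung, Gray, Roy and Mandel [13]. Other exponents appear in [14], and crossovers in mean-field models are studied in [15]. The drag effect is known as rate-induced tipping [16]. Logarithmic delays are familiar from imperfect and noisy pitchforks [17, 18].

## 2 Mathematical Formulation

### 2.1 Adiabatic Systems and Inner Equations

We consider
$$\varepsilon\dot x=f(x,\tau),\qquad x\in\mathbb R,\tag{1}$$
with $f$ real analytic, and write $L=|\ln\varepsilon|$. A **bifurcation point** is a common zero of $f$ and $\partial_xf$. We assume throughout:

**(A)** Bifurcation points are isolated, $xf<0$ for large $|x|$, and two consecutive zeros of $f(\cdot,\tau)$ are never both multiple.

The last two requirements make every jump land on a hyperbolic equilibrium.

Place a bifurcation point at the origin and write $f=\sum c_{nm}x^n\tau^m$. The Newton polygon joins a vertex $(k,0)$, $k\ge2$, to a vertex with $n\le1$. By an **edge** we mean a side whose right end has $n\ge2$. It lies on a line $qn+m=q+p$, with $p,q>0$. Let $d$ be the denominator of $q$, and put
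$$P(X,T)=\sum_{qn+m=q+p}c_{nm}X^nT^m,\qquad s=\varepsilon^{1/(p+1)}.$$
We number the edges so that $q_1<q_2<\cdots$. Then $p_1<p_2<\cdots$ and $s_1\ll s_2\ll\cdots$.

The substitution $x=s^qX$, $\tau=sT$ turns (1) into a perturbation, analytic in $s^{1/d}$, of the **inner equation**
$$dX/dT=P(X,T).\tag{2}$$

For $\sigma=\pm1$ put $Q(u)=\sigma P(u,\sigma)$. A **root** is a real zero $c$ of $Q$, where $c=0$ counts only if it is simple. We denote its multiplicity by $j$, which is arbitrary when $c\ne0$.

A **separatrix** at $\sigma\infty$ is a solution of (2) with $X/|T|^q\to c\neq0$ and $|X|>|c||T|^q$ as $T\to\sigma\infty$. We also count $X\equiv0$ as a separatrix when $Q(0)=0<Q'(0)$. Lemmas 1 and 2 show that each root has at most one separatrix. They also show that it is the leading term of a well-defined asymptotic series in $s^{1/d}$ for solutions of (1).

A **canard** is a solution of (2) on $\mathbb R$ which is a separatrix at both ends. Its **splitting** is the difference of its two series at $T=0$. Our conditions, imposed on every edge, are:

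**(G)** No separatrix blows up exactly at $T=0$.

**(C)** No canard has a splitting which vanishes to all orders.

### 2.2 Scaling Laws

Let $\lambda(\tau)$ be a nonconstant analytic function, which plays the role of the swept parameter.

**Theorem 1.** *Assume (A), and (G) and (C) at the origin. Let $0$ be the only bifurcation time in $[-2\tau_0,2\tau_0]$. Let $x_0(\tau)$, $\tau<0$, be a nonconstant stable branch tending to $0$, and let $x$ solve (1) with $x(-2\tau_0)$ in a small fixed neighbourhood of $x_0(-2\tau_0)$.*

*As $\varepsilon\to0$, $x$ converges on $(0,\tau_0]$ to a stable branch, again denoted by $x_0$, and*
$$\begin{aligned}\int_{-\tau_0}^{\tau_0}|x-x_0|\,|\dot\lambda|\,d\tau&=(C+o(1))\,\varepsilon^\mu L^\nu,\\ \int_{-\tau_0}^{\tau_0}(x-x_0)\,\dot\lambda\,d\tau&=(C'+o(1))\,\varepsilon^\mu L^\nu.\end{aligned}\tag{3}$$
*Here $C>0$, $|C'|\le C$ and $\mu\in\mathbb Q\cap(0,1]$. Either $\nu\in\{0,1\}$, or $\nu=j\mu$, where $j$ is the multiplicity of the root at which a canard ends.*

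*If $x_0$ jumps at $\tau=0$, the time at which $x$ leaves a small fixed neighbourhood of $0$ is asymptotic to a nonzero multiple of a rational power of $\varepsilon$, or of $(\varepsilon L^j)^{1/(p+1)}$.*

Theorem 1 continues stable branches through bifurcations. When $f$ is periodic, we call a periodic path obtained in this way a **static cycle**.

**Theorem 2.** *Let $f$ and $\lambda$ have period $1$, with $\tau=0$ not a bifurcation time. Assume (A), and (G) and (C) at every bifurcation point. Then static cycles exist.*

*For each nonconstant static cycle $x_0$ and all small $\varepsilon$, exactly one periodic solution starts near $x_0(0)$. It is attracting, and (3) holds with integrals over one period. In particular, its area $\mathcal A=\oint x\,d\lambda$ satisfies*
$$\mathcal A(\varepsilon)=\mathcal A(0)+(C'+o(1))\,\varepsilon^\mu L^\nu .$$

The next result shows that (G) and (C) put no bound on the degeneracy.

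**Proposition 3.**

*(a) Suppose that each $Q$ has at most one positive and one negative zero. Then (G) holds. If moreover the polygon is a single edge joining the axes, there is no canard, so (C) holds.*

*(b) For every Newton polygon, (G) holds for almost every choice of the coefficients on it.*

*(c) For every $f$ and every large even $N$, the function $f+\alpha\tau^N$ satisfies (C) for all but finitely many $\alpha$.*

Part (a) covers every germ which is irreducible over $\mathbb C$, since $P$ is then a multiple of a power of a binomial. It also covers every system $f=F(x,\lambda(\tau))$ with $\partial_\lambda F\ne0$, since $P$ is then a binomial. So for field-driven models, with any analytic potential and any analytic protocol, only (A) is needed.

### 2.3 Some Examples

We take $\lambda=\tau$ and call $D$ the first integral in (3). The computations refer to Section 4.

**Example 1.** For odd $N\ge3$, let
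$$f_\pm=(1-x)\big[(x\mp\tau)^2+\tau^N\big].$$
All these functions have the same Newton polygon, with $p=q=1$, and Proposition 3(a) applies. For $f_+$, the separatrix $X=T-1$ carries the solution through $\tau=0$. The ratio $G$ of Lemma 3 is $\sigma[(x\mp\tau)^2+\tau^N]$ to leading order, so by Lemma 4 the solution is released when $|\tau|^N\sim\varepsilon$. Hence
$$\tau_{\rm jump}\sim\pm\varepsilon^{1/N},\qquad D\sim\varepsilon^{1/N}.$$
The polygon suggests the time scale $\varepsilon^{1/2}$. Taking $p=N/2$ from the true linearization would give $\varepsilon^{2/(N+2)}$. Neither is correct, and for $f_-$ the jump even precedes the bifurcation.

**Example 2.** For $f=(1+x)(\tau^2-x^2)$ we have $x_0=|\tau|$. The lag is $\varepsilon/(2|\tau|)$ to leading order for $\sqrt\varepsilon\ll|\tau|\ll1$. Thus $D\sim\frac12\varepsilon L$, an order already noted in [2].

**Example 3.** The asymmetric pitchfork $f=\tau x-x^3+\tau^2$ rescales to $X'=TX-X^3+\varepsilon^{1/4}T^2$. The canard $X\equiv0$ has splitting $\sqrt{2\pi}\,\varepsilon^{1/4}+\cdots$. By Lemma 1 it is left at time $(\varepsilon L/2)^{1/2}$, so
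$$D\sim\tfrac23(\varepsilon L/2)^{3/4}.$$

Similarly, for odd $j\ge3$ let $f=(1-x)[x^{j+1}+\tau(x-\tau^2)^j]$. The second edge gives $X'=T(X-T^2)^j+sX^{j+1}+O(s^2)$. The canard $X=T^2+2^{1/j}$ splits at order $s$, because the perturbation is positive. This yields $D\sim C(\varepsilon L^j)^{1/(2j)}$.

## 3 About this Work

### 3.1 Scope

Theorem 1 includes the two passages responsible for the exponents $2/3$ and $3/4$ in [1]. It does not include the reverse passage through a symmetric pitchfork, where (C) fails and the delay is of order one. The signed constant $C'$ may vanish by cancellation, whereas $C$ never does.

### 3.2 Reader's Guide

Section 4 develops the local tools. Lemma 1 uses the centre manifold technique of [6, 7]. Lemmas 3 and 4 contain the new comparison argument.

Section 5 follows the solution through all its scales and replaces it, up to an arbitrarily small relative error in the area, by subanalytic functions. Their integrals are then evaluated with a preparation theorem.

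## 4 Local Tools

### 4.1 Conventions

We fix a small $\delta>0$ and put $\gamma=\delta^3$. We then choose $K$ large and $\eta\le\delta$ small, depending on $\delta$, and finally let $\varepsilon\to0$. Constants in $O(\cdot)$ do not depend on $\delta$, and $o(1)$ refers to $\varepsilon\to0$.

We write $\tau=\sigma t$ with $t>0$, and $u=x/t^q$. The **duration** of a time interval is its length in the variable $\ln t$. The time which follows $\tau$ after a duration $\delta$ is $\tau^{[\delta]}=\tau e^{\sigma\delta}$.

For bounded $u$, Taylor's formula gives
$$\sigma f=t^{p+q}\big[Q(u)+t^{1/d}R(u,t^{1/d})\big],\tag{4}$$
with $R$ analytic. The vertex $(n,m)$ shared by edges $i$ and $i+1$ dominates in a **sector**: for $t\le\eta$,
$$f=(1+O(\gamma))\,c_{nm}x^n\tau^m\qquad\text{if }\ t^{q_{i+1}}/\gamma\le|x|\le\gamma t^{q_i}.\tag{5}$$
The vertex $(k,0)$ dominates up to a factor $2$ for $t^{q_1}/\gamma\le|x|\le\rho$, where $\rho$ is small and fixed.

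Let $(n,m)$ be the right end of an edge, and start from $u=u_1>0$. Since $n\ge2$, an inequality $\varepsilon\dot x\ge Ax^nt^m$ can persist only for a duration
$$O\big(A^{-1}u_1^{1-n}(s/t)^{p+1}\big),\tag{6}$$
provided this quantity is small.

We also use the classical Tikhonov–Vasil'eva estimate. Let $x_0$ be a branch with $a=\partial_xf(x_0,\tau)<0$ on a compact interval. A solution starting at time $\tau_1$ in a compact part of its basin satisfies
$$x-x_0=\varepsilon\dot x_0/a+O\big(\varepsilon^2+e^{-\mathrm{const}\,(\tau-\tau_1)/\varepsilon}\big),\tag{7}$$
with constants depending on the interval.

### 4.2 The Neighbourhood of a Root

Write $Q(u)=(u-c)^jQ_1(u)$ and $b=Q_1(c)$. Put
$$\beta=\frac{p+1}{j},\qquad v=(s/t)^\beta,\qquad\omega=t^{1/d}v^{-j},\qquad u=c+vY.$$
By (4), equation (1) becomes
$$v\,t\frac{dY}{dt}=\Psi(Y,v,\omega):=Y^jQ_1(u)-qu+\beta vY+\omega R(u,\omega v^j).\tag{8}$$
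The inner equation is the case $\omega=0$.

Every real zero $Y_0$ of $\Psi(Y,0,0)=bY^j-qc$ is simple. Let $\Lambda\neq0$ be the derivative there. If $c\ne0$, then $\Lambda=jqc/Y_0$, so $\Lambda>0$ exactly when $Y_0$ has the sign of $c$.

The **window** of the edge is the range $Ks\le t\le s^{1-\kappa}$. We fix a rational $\kappa>0$ so small that $\omega=o(1)$ in each window and $s_i^{1-\kappa}\ll s_{i+1}$. In the window, the interval $|Y-Y_0|\le\gamma$ is invariant for increasing $t$ if $\Lambda<0$, and for decreasing $t$ if $\Lambda>0$.

**Lemma 1.** *Let $\Lambda>0$.*

*(a) Exactly one inner solution has $Y\to Y_0$ as $T\to\sigma\infty$. If a solution of (1) has $|Y-Y_0|\le\gamma$ throughout the window, then $s^{-q}x(sT)$ has an asymptotic series in $s^{1/d}$ which begins with this inner solution. The series holds locally uniformly where the inner solution exists, and is the same for all such $x$.*

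*(b) Let $\sigma=+$. Suppose that at $T=K$ a rescaled solution differs from those in (a) by $(C_0+o(1))\varepsilon^r$, with $C_0\ne0$ and $r>0$. Then it leaves $|Y-Y_0|\le\gamma$ on the side given by the sign of $C_0$, at time $(1+O(\gamma))t_e$, where*
$$t_e=s\,(\beta rL/\Lambda)^{1/\beta}=\mathrm{const}\cdot(\varepsilon L^j)^{1/(p+1)}.$$

*Proof.* The difference $\Delta$ of two solutions of (8) in this interval satisfies
$$t\frac{d}{dt}\ln|\Delta|=(\Lambda+O(\gamma))\,(t/s)^\beta .\tag{9}$$
Integrating gives (b), and the uniqueness in (a). It also shows that any two solutions as in (a) differ, at fixed $T$, by less than every power of $s$.

Equation (8) describes the orbits of the analytic system
$$Y'=\Psi,\qquad v'=-\beta v^2,\qquad\omega'=(p+1+1/d)\,v\omega .$$
For each $N$, the equilibrium $(Y_0,0,0)$ has a local centre manifold $Y=H(v,\omega)$ of class $C^N$. This provides a solution on $K_Ns\le t\le s^{1-\kappa}$, for some constant $K_N$.

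At $t=K_Ns$, $v$ is constant and $\omega$ is a constant times $s^{1/d}$. So the solution there has a Taylor expansion of order $N$ in $s^{1/d}$. The rescaled flow, analytic in $s^{1/d}$, carries this expansion over compact $T$-intervals. Setting $\omega=0$ gives the inner solution. ∎

**Lemma 2.** *As $|T|$ increases, a solution of (2), not identically zero, does one of the following:*

1. *it blows up at a finite time;*
2. *it approaches a root, with $Y\to Y_0$ and $\Lambda<0$;*
3. *it approaches a root, with $Y\to Y_0$ and $\Lambda>0$, and is a separatrix;*
4. *it satisfies $|X|\sim B|T|^{-(m+1)/(n-1)}$, where $(n,m)$ is the left end of the edge, $n\ge2$, and $B^{1-n}=(n-1)|c_{nm}|/(m+1)$.*

*If $0$ is a root, the zero solution falls under 2 or 3.*

*Proof.* We have $du/d\ln|T|=|T|^{p+1}Q(u)-qu$. Each level where $Q\ne0$ is eventually crossed in one direction only. So for a global solution, $u$ has a limit. An infinite limit would force blow-up, since $\deg Q\ge2$, and a finite limit is a zero of $Q$.

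If the limit is a root, the right side of (8) is $(b+o(1))Y^j-qc+o(1)$ as $|T|\to\infty$. In the same way, $Y$ tends to a zero $Y_0$ or to $\pm\infty$. The latter would make $|u-c|$ eventually increase, which is impossible.

Otherwise the limit is $0$ and is a multiple zero of $Q$. Then $X'=(1+o(1))c_{nm}X^nT^m$, and integration gives case 4. ∎

### 4.3 The Central Branch

Suppose that $0$ is a root, so that the last edge ends at $(1,p)$. By Rouché's theorem, $f(\cdot,\tau)$ has exactly one zero $x_c(\tau)$ in $|x|<\gamma|\tau|^q$, also for small complex $\tau\ne0$. This **central branch** is therefore analytic at $0$. Either $x_c\equiv0$, or $x_c\sim c'\tau^{q'}$ with $q'>q$.

For $y=x-x_c$ we get
$$\varepsilon\dot y=a(\tau)\,y\,\big(1+O(y/t^q)\big)-\varepsilon\dot x_c,\qquad a\sim c_{1p}\tau^p.$$
Consider a side where $a<0$, and $Ks\le t\le\eta$. On the curves $y=(1\pm\delta)\varepsilon\dot x_c/a$, both $\varepsilon\dot y$ and the nonlinear term are $O(K^{-p-1})\,\varepsilon|\dot x_c|$. So these two curves trap solutions. Any other solution with $|u|\le\gamma$ approaches the trapped ones at a rate at least $\mathrm{const}\cdot(t/s)^{p+1}$ per unit duration.

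Suppose that a solution arrives from $\tau<0$ between these curves, with $x_c\not\equiv0$. Every limit point $W$ of $s^{-q'}y(sT)$ solves
$$W'=c_{1p}T^pW-q'c'T^{q'-1}$$
and grows at most polynomially at $-\infty$. This determines $W$. Hence $s^{-q'}y(sT)\to W(T)\not\equiv0$, locally uniformly.

### 4.4 Moving Coordinates

Fix $\sigma$. We work in $x>0$; the other side follows by reflection.

The **horn** of a root $c>0$ is the region $|u-c|\le\gamma$. By (4) and the theorems of Weierstrass and Puiseux, in the horn
$$\sigma f=t^{p+q-jq}\,U(u,t^{1/d})\prod_{l=1}^j\big(x-z_l(t)\big).\tag{10}$$
Here $U$ is analytic and nonzero. The $z_l=t^q\big(c+O(t^{1/(dj)})\big)$ are complex Puiseux series.

We call **nodes** the curve $x=\rho$ and the curves
$$\gamma t^q,\qquad ct^q,\qquad(c\pm\gamma)t^q,\qquad\operatorname{Re}z_l(t),$$
for all edges and all positive roots. Distinct nodes do not meet for $0<t\le\eta$. Label them upwards by consecutive integers $\theta$, and interpolate linearly in $\theta$. This gives a family of **lines** $x=\Phi(\theta,t)$. We write $\theta(\tau)$ for the line on which the solution lies, and keep it at its top value once $x$ has reached $\rho$.

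Let $z$ be a node or an equilibrium branch. It does not lie strictly between consecutive nodes, so $\Phi-z$ is a convex combination of two Puiseux series of the same sign. Hence it vanishes identically in $t$, or
$$t\,\partial_t\ln|\Phi-z|=O(1).\tag{11}$$

Put $E=f(\Phi,\tau)-\varepsilon\,\partial_\tau\Phi$. A line is **open** at time $\tau$ if $E>0$, which means that solutions cross it upwards. Otherwise it is **closed**. Finally, let
$$Z_i=\{\gamma t^{q_i}\le x\le\rho,\ \ Ks_i\le t\le\eta\}.$$

**Lemma 3.** *In $Z_i$, an open line stays open as $\tau$ increases. More precisely:*

*(a) Outside the horns, $E$ has the sign of $f$, and $|f|\ge A_\gamma x^nt^m$. Here $(n,m)$ is the right end of edge $i$, and $A_\gamma>0$ does not depend on $K$.*

*(b) In a horn, $E=\sigma\,\partial_t\Phi\,(G-\varepsilon)$, where $G=\sigma f/\partial_t\Phi$. On each line, either $G\equiv0$ or $t\,\partial_t\ln|G|\ge1$.*

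*Proof.* (a) Outside the horns, (4) and (5) make $|f|$ comparable to the largest vertex monomial. This gives the lower bound, and so $t|f|/(\varepsilon x)\ge A_\gamma\gamma^{n-1}K^{p_i+1}$. Since $t\,\partial_t\Phi=O(\Phi)$, the claim on signs follows for large $K$.

(b) We take logarithmic derivatives $t\,\partial_t\ln|\cdot|$ of the factors in (10) along a line.

The function $\Phi-\operatorname{Re}z_l$ is a convex combination of series of the same sign and of order at least $q$. The series $\operatorname{Im}z_l$ also has order at least $q$. So each factor $\Phi-z_l$ vanishes identically or contributes at least $q-O(\gamma)$.

The unit $U$ contributes $O(\gamma)$. The function $\partial_t\Phi$ is positive, with logarithmic derivative $q-1+O(\gamma)$. Altogether,
$$t\,\partial_t\ln|G|\ge(p+q-jq)+jq-(q-1)-O(\gamma)=p+1-O(\gamma)\ge1.\qquad∎$$

Given an open node $\theta_a$, let $\theta^*(\tau)$ be the first closed line above it, or the top line if there is none. By Lemma 3, $\theta^*$ is nondecreasing. We call $\Phi(\theta^*(\tau),t)$ the **skeleton**. It is a subanalytic function of $(\varepsilon,t)$, being defined by inequalities between subanalytic functions.

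**Lemma 4.** *Suppose that $\theta_a$ is open at time $\tau_a$, in $Z_i$, and that $\theta_a\le\theta(\tau_a)\le\theta^*(\tau_a^{[\delta]})$. Then, in the time range of $Z_i$,*
$$\theta^*(\tau^{[-2\delta]})\le\theta(\tau)\le\theta^*(\tau)\qquad\text{for }\tau\ge\tau_a^{[2\delta]}.$$

*Proof.* The line $\theta^*(\tau)$ is either the top line or was closed at all earlier times. The solution starts on or below it, which gives the upper bound.

The solution stays above the open line $\theta_a$. All lines in $[\theta_a,\theta^*(\tau^{[-2\delta]}))$ are open at time $\tau^{[-2\delta]}$. By Lemma 3(b), those in horns satisfy $E\ge\frac12\delta\varepsilon\,\partial_t\Phi$ from time $\tau^{[-\delta]}$ on.

Now $\dot\theta=E/(\varepsilon\,\partial_\theta\Phi)$. In a horn, $\partial_\theta\Phi\le2\gamma t^q$ and $\partial_t\Phi\ge\mathrm{const}\cdot t^{q-1}$. So these lines are crossed in a total duration $O(\gamma/\delta)=O(\delta^2)$. By Lemma 3(a) and (6), the gaps outside the horns are crossed in a duration less than $\delta/2$ when $K$ is large. This gives the lower bound. ∎

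In a horn and during its window, (4) gives
$$E=\sigma\varepsilon t^{q-1}\big[(b+O(\gamma))Y^j-qc+O(\gamma)\big].\tag{12}$$
Every equilibrium branch in the horn then has $Y=O(\omega^{1/j})=o(1)$.

## 5 Proof of the Scaling Laws

### 5.1 The Route of the Solution

We say that the solution **follows** an inner solution $X$ if $s^{-q}x(sT)\to X(T)$ locally uniformly. Only finitely many inner solutions occur below. We take $K$ so large that each global one is within $\gamma/2$ of its final behaviour in Lemma 2 at $|T|=K$.

**Step 1: before the bifurcation.** If $x_0$ is central, Section 4.3 applies. The solution has $Y=o(1)$ in the window and follows the separatrix $X\equiv0$.

Otherwise we may assume $x_0>0$. It is then a node $\theta_a$ in a horn of some edge $i$, and it is open because $E=\varepsilon\,\partial_t\Phi$ on it. At $\tau_a=-\eta$, (7) shows that $x>x_0$ and that $G\le\varepsilon(1+o(1))$ between them. These lines are all open at $\tau_a^{[\delta]}$, so Lemma 4 applies.

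By (12), one of two things holds throughout the window of edge $i$.

- The skeleton lies above all horns of edge $i$. Then so does the solution. It has reached $\rho$, or we continue in $Z_{i-1}$ with the node $\gamma t^{q_{i-1}}$ as $\theta_a$ and repeat this alternative.
- The skeleton has $Y=Y_0+O(\gamma)$, where $Y_0$ is the first zero above $\theta_a$. The bracket in (12) changes from negative to positive there, so $\Lambda>0$.

In the second case, the same description holds at $t=2s^{1-\kappa}$, where Lemma 4 and (11) give $Y=Y_0+O(\delta)$ for the solution. By (8), $|Y-Y_0|\le\gamma$ throughout the window. So Lemma 1(a) applies, and the solution follows a separatrix.

**Step 2: inner regions.** Suppose that the solution follows $X$ on edge $i$.

*Blow-up.* If $X$ blows up at $T^*$, say to $+\infty$, then $T^*\neq0$ by (G). By (5) and (6), the solution reaches the open node $\gamma t^{q_{i-1}}$, or $\rho$ if $i=1$, at time $(1+O(\gamma))sT^*$. For $i>1$, Lemma 4 then applies in $Z_{i-1}$. If $T^*<0$, we return to the alternative of Step 1 with a smaller index. If $T^*>0$, Lemma 4 holds up to $\tau=\eta$.

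Without blow-up, $X$ falls under case 2, 3 or 4 of Lemma 2 as $T\to+\infty$. Case 3 is treated in Step 3.

*Case 2.* If $c=0$, Section 4.3 applies up to $\tau=\eta$. If $c>0$, say, then $Y_0<0$, and we take $(c-\gamma)t^q$ as $\theta_a$. By (12) this node is open, and $G\ge(1-O(\gamma))\varepsilon$ between it and the solution. So Lemma 4 applies up to $\tau=\eta$.

*Case 4.* The solution is in a sector, say with $x>0$. From a time $t_1$ in that sector, (5) gives
$$x^{1-n}=x(t_1)^{1-n}+(1+O(\gamma))\,B^{1-n}\,(t^{m+1}-t_1^{m+1})/\varepsilon.\tag{13}$$
Hence, for $Ks_i\le t\le s_{i+1}/K$,
$$x=(1+O(\gamma))\,B\,(\varepsilon/t^{m+1})^{1/(n-1)}.\tag{14}$$

Rescale now with edge $i+1$. Every limit point is an inner solution for which $V=X^{1-n}$ is comparable to $T^{m+1}$ as $T\downarrow0$. On such functions, the equation for $V$ has Lipschitz constant $O(T^{q_{i+1}-1}/X)$, which is integrable at $0$. By Gronwall's lemma the limit point is unique.

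The solution therefore follows this inner solution, and we repeat Step 2 with a larger index. Since this inner solution is infinite at $T=0$, it is not a separatrix, by (G).

**Step 3: canards.** Case 3 can thus occur only for a separatrix coming from $-\infty$, that is, for a canard. By (C), its splitting is asymptotic to $C_0\varepsilon^r$ with $C_0\ne0$ and $r>0$. Lemma 1(b) gives the exit time $(1+O(\gamma))t_e$ and a fixed exit side.

Near that time $T\to\infty$, and for bounded $u$,
$$t\,du/dt=T^{p+1}Q(u)-qu+o(1).$$
Remove the intervals $|Y-Y_0|<\gamma$ of all roots, and also $|u|<\gamma$ if $0$ is a multiple zero of $Q$. Each remaining bounded interval is crossed in a duration $o(1)$. Indeed, for bounded $Y$ the speed in (8) is of order $1/v\to\infty$. Where $|Y|\ge M$ for every root, $|t\,du/dt|$ has a lower bound tending to infinity with $M$.

So the solution quickly does one of three things. It reaches a zero with $\Lambda<0$, and we continue as in case 2. Or it enters the outer sector, and we continue as after a blow-up. Or it enters the inner sector at a time $t_1$, where (13) gives (14) for $t\ge t_1/\gamma$, and we continue as in case 4.

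**Conclusion.** The index decreases at each repetition for $\tau<0$ and increases at each repetition for $\tau>0$. So the route has a bounded number of pieces, and at most one canard. It ends beyond $\rho$, on the central branch, or on a skeleton.

Beyond $\rho$, the solution lands on the next equilibrium branch $x_+$, which is hyperbolic by (A). At fixed $\tau>0$, a skeleton tends to the first zero of $f$ above $\theta_a$, which is stable, or else it equals $\rho$. Together with (7), this proves convergence to a stable branch $x_0$ on $(0,\tau_0]$.

Up to a factor $1+O(\delta)$, a jump occurs at $sT^*$, at $t_e$, or when the skeleton reaches $\rho$. The last time is subanalytic in $\varepsilon$, hence a Puiseux series. Since $\delta$ is arbitrary, the statement on jump times follows.

### 5.2 Approximating the Area

Put $h=x-x_0$ and $w=|\dot\lambda|\sim\mathrm{const}\cdot t^\ell$. For $\alpha=0$ and $\alpha=\frac12$ we study
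$$I=\int_{-\tau_0}^{\tau_0}\big(|h|\,w+\alpha h\dot\lambda\big)\,d\tau .$$
These two integrals are comparable, and both integrals in (3) are linear combinations of them. By (7), $I\ge\mathrm{const}\cdot\varepsilon$.

**Size along a canard.** Let $q_0$ be the smaller of $q$ and the order of $x_0$ as $\tau\downarrow0$. There are two situations.

*Situation (i): $x_0$ is not in the horn of the canard's final root $c$, or $c=0$.* Then $h=(1+O(\gamma))\,\mathrm{const}\cdot t^{q_0}$ from $Ks$ until the exit, with a nonzero constant. Afterwards $h=O(t^{q_0})$ in the window.

*Situation (ii): $x_0$ is in that horn.* A solution which leaves the horn cannot return, by Lemma 3(a). So at the exit it only moves from $Y_0$ to the other zero $-Y_0$. Then $|h|=(|Y_0|+O(\gamma))\,t^qv$ before and after the exit, throughout the window, and $h=O(t^qv)$ during the exit.

**No concentration.** We claim that
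$$\sup_\tau\,t\,w\,|h|=O(I).\tag{15}$$
This statement does not involve $\delta$, so we may check it for one fixed $\delta$.

- For $t\ge\eta$ it follows from (7).
- Where (14) holds, along a canard, and near a zero $Y_0\ne0$ in a window, $|h|$ is comparable to a monomial in $(\varepsilon,t)$. We integrate over a unit duration. Along the central branch the same holds up to a decaying transient, which is controlled by its initial value.
- In an inner region, $h$ divided by a suitable power of $s$ converges uniformly to a nonzero function on each side of $T=0$. Here we use Section 4.3, and the fact that $c|T|^q$ does not solve (2) for a root $c\ne0$.
- Along a skeleton or after a blow-up, the solution crosses lines away from $x_0$ if $\tau<0$, and towards $x_0$ if $\tau>0$, up to the time shift in Lemma 4. By (11), $|h|$ is bounded by a constant times its mean over the following, respectively preceding, unit duration. A skeleton which begins or ends at $Ks$ is covered there by the second item.
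- During a canard exit, and for a bounded duration after it, $|h|$ is at most of the order it had before.

By (15), intervals of duration $O(\delta)$ contribute $O(\delta)I$. We discard such intervals around the blow-ups and the canard exit, and at the ends of each skeleton piece.

**The approximation.** On the remaining pieces we replace $x$ by the following function $\xi$.

| Piece | $\xi$ |
|---|---|
| $t\ge\eta$, or along the central branch | $x_0+\varepsilon\dot x_0/a$ |
| inner region | $s^qX(\tau/s)$ |
| inner region with $X\equiv0$ and $x_0$ central | $x_c+s^{q'}W(\tau/s)$ |
| sector | the monomial in (14) |
| canard, from $Ks$ to the exit | $t^q(c+vY_0)$ |
| range of Lemma 4 | the skeleton |
| after reaching $\rho$, for $t\le\eta$ | $x_+$ |

Let $\tilde I$ be the integral obtained in this way. We claim that
$$\int|x-\xi|\,w\,d\tau=O(\delta)\,(I+\tilde I).\tag{16}$$

For $t\ge\eta$ this follows from (7). In inner regions it follows from uniform convergence. Along a canard, and where (14) holds, we have $|x-\xi|=O(\gamma)|h|$. If a sector is entered after a canard, then $x$ and $\xi$ are $o(t^q)$ on the part of $[t_1,t_1/\gamma]$ that was not discarded. This part contributes $o(I)$, since we are in situation (i).

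Along the central branch, a trapped solution has relative error at most $\delta$. The transient contributes $O(K^{-p-1})$ times $tw$ times its initial size, which is small enough by (15).

After a jump at time $\tau_J$, (7) gives an error $O(\varepsilon\eta+\varepsilon|\tau_J|^\ell)$. This is $O(\delta)I$, because $I\ge\mathrm{const}\cdot|\tau_J|^{\ell+1}$ and $|\tau_J|\gg\varepsilon$. So we may replace the top line by $x_+$, for both the solution and the skeleton.

Finally, along a skeleton, Lemma 4 gives $\theta(\tau)\le\theta^*(\tau)\le\theta(\tau^{[2\delta]})$. With (11), this yields
$$0\le\xi(\tau)-x(\tau)\le h(\tau^{[2\delta]})-h(\tau)+O(\delta)\,|h(\tau^{[2\delta]})|.$$
Integrate against $w\,d\tau$ and change variables in the shifted terms. The measure changes by a factor $1+O(\delta)$, and the boundary terms are $O(\delta)I$ by (15). This proves (16). Hence
$$I=(1+O(\delta))\,\tilde I.$$

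### 5.3 Evaluating the Integral

We use the preparation theorem of Parusiński and Lion–Rolin [19, 20], in the following form [21].

> Let $g(\varepsilon,t)$ be globally subanalytic, and let $\delta>0$. For small $\varepsilon$, its domain splits into finitely many graphs of Puiseux series in $\varepsilon$ and bands between them. On each band, $g=A(\varepsilon)\,|t-B(\varepsilon)|^r\,U(\varepsilon,t)$. Here $A$ and $B$ are Puiseux series (negative powers allowed), $r\in\mathbb Q$, $t\ne B(\varepsilon)$ and $|U-1|\le\delta$.

On each piece, the integrand of $\tilde I$ is nonnegative, bounded and globally subanalytic. Integrate the prepared form between subanalytic limits. Up to a factor $1+O(\delta)$, we obtain zero, $C\varepsilon^\mu$, or $C\varepsilon^\mu L$, with $\mu$ rational. The logarithm can only come from $r=-1$.

The only limits which are not subanalytic are constant multiples of $t_e$. The ratio $t_e/s$ tends to infinity more slowly than any power of $1/\varepsilon$. So for a small rational $\kappa'>0$, the range from the exit to $s^{1-\kappa'}$ lies in one band, on which the integrand is a monomial in $(\varepsilon,t)$ up to a factor $1+O(\delta)$.

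In situation (i), the canard contributes
$$\mathrm{const}\cdot t_e^{\,q_0+\ell+1}=\mathrm{const}\cdot(\varepsilon L^j)^\mu,\qquad\mu=\frac{q_0+\ell+1}{p+1}.$$
The next range contributes a term $C\varepsilon^{\mu'}$ or $C\varepsilon^{\mu'}L$, unless its lower end dominates. In that case it contributes a monomial in $\varepsilon$ and $L$ which is $O(t_e^{\,q_0+\ell+1})$. This is either negligible or of the same form as the canard term.

In situation (ii), the integrand is the same monomial before and after the exit, up to constants. If its exponent in $t$ is not $-1$, one of the ends $Ks$ and $s^{1-\kappa'}$ dominates and gives a pure power. If the exponent is $-1$, the part after the exit gives a power times $L$. This dominates the factor $\ln L$ from the part before the exit.

Adding these nonnegative terms, we find for every small $\delta$
$$I=(1+O(\delta)+o(1))\,C_\delta\,\varepsilon^\mu L^\nu,\qquad C_\delta>0,\quad\nu\in\{0,1,j\mu\}.$$
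Since $I$ does not depend on $\delta$, neither do $\mu$ and $\nu$. The upper and lower limits of $I/(\varepsilon^\mu L^\nu)$ are positive and finite, with ratio $1+O(\delta)$ for every $\delta$. So they coincide.

The exponents agree for the two values of $\alpha$, since the integrals are comparable. Finally, $I\to0$ and $I\ge\mathrm{const}\cdot\varepsilon$ give $0<\mu\le1$. This proves Theorem 1. ∎

### 5.4 Periodic Solutions

A constant stable branch is central at every bifurcation point it meets. It cannot lose stability, since $X\equiv0$ would then be a canard with zero splitting. It is therefore continued by itself, and a nonconstant static cycle contains no constant branch.

Theorem 1 and (7) now define a return map on the finite, nonempty set of stable zeros of $f(\cdot,0)$. This map is nondecreasing because solutions do not cross. So it has a fixed point, which gives a static cycle.

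Let $x_0$ be a nonconstant static cycle. For small $\varepsilon$, the Poincaré map sends a small closed interval around $x_0(0)$ into its interior. At any fixed point in this interval, the multiplier is $\exp\big(\varepsilon^{-1}\int_0^1\partial_xf\,d\tau\big)$. The integral tends to $\int_0^1\partial_xf(x_0,\tau)\,d\tau<0$. So all these fixed points attract, and there is exactly one.

Adding (3) over the bifurcation points on the cycle, and using (7) elsewhere, proves Theorem 2. ∎

## 6 Genericity of the Conditions

It remains to prove Proposition 3. By reflection, it suffices in (a) and (b) to consider positive roots.

**(a)** Let $X$ be the separatrix of a root $c>0$. The difference $y=X-c|T|^q$ satisfies $dy/d|T|\le\mathrm{const}\cdot|y|$ locally, and is positive for large $|T|$. So it is positive wherever $X$ exists on that side, including at $T=0$.

Since $Y_0>0$, we have $Q>0$ just above $c$, and therefore on all of $(c,\infty)$. Thus $X$ decreases as $|T|$ decreases, and cannot blow up. This proves (G).

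Now let the polygon be a single edge joining the axes. Then $0$ is not a root. A canard which is positive at $-\infty$ has $X(0)>0$, so it is also positive at $+\infty$. The leading coefficient $\sigma c_{k0}$ of $Q$ would then be positive for both signs $\sigma$, which is impossible.

**(b)** Fix an edge and a sign $\sigma$. Vary only the leading coefficient $\alpha$ of $Q$, which belongs to the right end $(n,m)$. Apart from finitely many values of $\alpha$, the positive roots are simple. On each remaining interval, a root $c(\alpha)$ which carries a separatrix has $Q'(c)>0$, so it strictly decreases with $\alpha$.

If this separatrix blows up at $T=0$, then $\alpha<0$ and
$$X^{1-n}\sim\frac{(n-1)|\alpha|}{m+1}\,|T|^{m+1}\qquad(T\to0).$$
Suppose that this happens for $\alpha_1<\alpha_2$. Then $X_2>X_1$ near $0$, and by comparison for all $|T|$. This contradicts $c(\alpha_2)<c(\alpha_1)$. So only finitely many $\alpha$ are exceptional, and Fubini's theorem gives (b).

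**(c)** For large $N$, the term $\alpha\tau^N$ changes no inner equation, and there are finitely many canards. For each of them, define the two solutions of Lemma 1(a) by $Y=Y_0$ at $t=s^{1-\kappa}$.

Increasing $\alpha$ adds a positive multiple of $s^{N-p-q}T^N$ to the rescaled equation. At $T=0$, this lowers the solution coming from the right. It raises the one coming from the left by at least $\mathrm{const}\cdot s^{N-p-q}$, by comparison and Gronwall's lemma on $-1\le T\le0$. So the splitting vanishes to all orders for at most one value of $\alpha$. ∎
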